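\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp heat kernel estimates for Schr\"odinger operators]{Heat kernel estimates with no loss in the exponent for Schr\"odinger operators with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(t,x,y)$ be the heat kernel of $-\frac12\Delta+V$ on $\R^d$, $d\ge2$, where $V\ge0$ tends to infinity. The global two-sided bounds of Chen and Wang, and of Baraniewicz and Kaleta, have different constants in the two exponents. We determine $p(t,x,y)$ up to a multiplicative constant, for all $t>0$ and $x,y\in\R^d$, when $V$ is the sum of a regular increasing radial function and a short-range term that need not be radial. This covers $|x|^\alpha$ for every $\alpha>0$, as well as arbitrarily slow growth. The estimate is built from classical actions. For $|x|^\alpha$ with $\alpha>1$ we also give a one-term estimate of Mehler type. For non-radial potentials in the class of Chen and Wang, under a one-sided bound on $\Delta V$, we identify the exponent exactly, with a polynomial error in the prefactor.
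\end{abstract}

\maketitle

\section{Introduction and main result}

Most two-sided heat kernel bounds, beginning with Aronson's \cite{A}, are only qualitatively sharp. The constants in the two exponents differ, so the ratio of the two bounds grows exponentially. Bounds with a bounded ratio are much rarer. They are known, for instance, on hyperbolic space \cite{DM}, on spheres \cite{NSS} and on Euclidean balls \cite{MS}. \emph{We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if $f\lesssim g\lesssim f$. These symbols never hide a constant in an exponent.}

Consider $\mathcal L^V=-\frac12\Delta+V$ with $V(x)\to\infty$. For quadratic $V$ the heat kernel $p(t,x,y)$ is given by Mehler's formula. For $V=|x|^\alpha$ with $\alpha>2$, the intrinsic ultracontractivity of Davies and Simon \cite{DS} determines it up to a constant for $t\ge1$. On-diagonal bounds are due to Sikora \cite{S}. Global bounds were found by Chen and Wang \cite[Theorem 1.1]{CW} under the hypothesis
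\begin{equation}\tag{H}
V(x)\simeq g(|x|)\ \text{ for }|x|>1,\quad\text{where $g\ge1$ is nondecreasing and unbounded, and }g(2r)\lesssim g(r).
\end{equation}
For $|x|\le|y|$ they bound $p(t,x,y)$ above and below by multiples of
\[
\begin{cases}
t^{-d/2}\exp\big(-c\big[\,|x-y|^2/t+tg(|x|)+|x-y|\sqrt{g(|y|)}\,\big]\big),& t\le(1+|x|)/\sqrt{g(|x|)},\\
\exp\big(-c\big[\,t+(1+|y|)\sqrt{g(|y|)}+(1+|y|)^2/t\,\big]\big),&\text{otherwise},
\end{cases}
\]
with two unspecified values of $c$. Baraniewicz and Kaleta \cite{BK} proved bounds with explicit constants and a nearly optimal Gaussian factor. There the contribution of the potential has the rate $\sqrt2/32$ in the upper bound and $9/4$ in the lower bound. Exponents that are correct to leading order are known for the ground state \cite{CS,B}, and in the semiclassical limit, where the classical action appears; see Li and Yau \cite{LY}. This leaves the following question, which to our knowledge has been open even for $V=|x|^4$.

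\emph{Can $p(t,x,y)$ be determined up to a multiplicative constant for all $t$, $x$ and $y$?}

We show that it can, for a class of potentials that realizes every growth rate allowed by (H).

\medskip

Throughout, $d\ge2$ and $V:\R^d\to[0,\infty)$ is locally bounded. We denote by $\lambda_1>0$ the lowest eigenvalue of $\mathcal L^V$ and by $\varphi_1$ the normalized positive ground state.

\medskip
\noindent{\bf Assumption (A)}: {\it $V(x)=v(|x|)+U(x)$, where $v\in C[0,\infty)\cap C^1(0,\infty)$, $v(0)=0$, and
\begin{gather}
0<v'(s)\le c_0v'(r)\ \text{ whenever }r/2\le s\le2r,\qquad \lim_{r\to\infty}v(r)=\lim_{r\to\infty}r^3v'(r)=\infty,\label{A1}\\
\sum_{k\ge0}\sqrt{2^k/v'(2^k)}\sup_{2^k\le|x|\le2^{k+1}}|U(x)|<\infty.\label{A2}
\end{gather}}

Fix $t>0$ and $x,y\in\R^d$ with $r_1:=|x|\le r_2:=|y|$. Let $\theta\in[0,\pi]$ be the angle between $x$ and $y$, and put
\[
\oint_mf:=\int_m^{r_1}f(r)\,dr+\int_m^{r_2}f(r)\,dr .
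\]
The estimate has two parts. The first accounts for paths that pass close to the origin. Define $\delta>0$ by
\[
\oint_0\frac1{q_0}=t,\qquad q_0(r):=\sqrt{2(v(r)-\lambda_1)_++2\delta}
\]
(if $y=0$, let $\delta=0$), and set
\begin{gather}
S_0:=(\lambda_1-\delta)t+\oint_0q_0,\qquad w:=\sqrt{1+\delta+1/t},\qquad \sigma_0^2:=\int_0^{r_2}\frac{dr}{(w^2+v(r))^{3/2}},\notag\\
\Phi_0:=\frac{w^d\,\psi(r_1)\psi(r_2)}{1+\delta\sigma_0}\,e^{-S_0},\qquad \psi(r):=(1+wr)^{-\frac{d-1}2}\Big(1+\frac{v(r)}{w^2}\Big)^{-\frac14}.\label{Phi0}
\end{gather}
The second accounts for paths whose least distance to the origin is $m\in(0,r_1)$. Let
\begin{equation}\label{Sm}
S(m):=\max\Big\{Et+L\theta+\oint_m\sqrt{2v(r)-2E-L^2/r^2}\ :\ (E,L)\in\R^2,\ 2E+L^2/m^2\le2v(m)\Big\}.
\end{equation}
The function in braces is strictly concave. Let $(E,L)$ be its maximizer, let $q(r)$ be the square root at the maximizer, and set
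\begin{gather}
F:=v'(m)+L^2/m^3,\qquad P(r):=\sqrt{q(r)^2+F^{2/3}+1/t},\qquad h:=P(m),\qquad\bar r:=r_2+1/h,\notag\\
a:=\int_m^{\bar r}\frac{dr}{r^2P},\qquad\sigma_1^2:=\int_m^{\bar r\wedge2m}\frac{dr}{P^3},\qquad\sigma_2^2:=\int_{\bar r\wedge2m}^{\bar r}\frac{dr}{P^3},\qquad\Sigma:=\sigma_1+\sigma_2+\frac{L\sigma_1\sigma_2}{m^2\sqrt a},\notag\\
\Phi(m):=\frac{h\,e^{-S(m)}}{(ar_1r_2)^{\frac{d-1}2}\,(a+\pi-\theta)^{\frac{d-2}2}\sqrt{P(r_1)P(r_2)}\;\Sigma}.\label{Phi}
\end{gather}

\begin{theorem}\label{thm}
Under {\bf Assumption (A)} there is a constant $K\ge1$ such that, for all $t>0$ and all $x,y\in\R^d$ with $|x|\le|y|$,
\begin{equation}\label{main}
p(t,x,y)\simeq\Phi_0+\int_{K/w}^{|x|}\Phi(m)\,dm .
\end{equation}
The integral is omitted if $|x|\le K/w$. All constants depend only on $d$, $v$ and $U$.
\end{theorem}

Some comments on the statement and the proof are in order.

\begin{itemize}
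\item[(i)] Apart from the number $\lambda_1$, the right side of \eqref{main} is obtained from $v$ by quadratures and finite-dimensional concave maximization. In mechanical terms, $S(m)$ is the least action $\int_0^t(\frac12|\dot\gamma|^2+v(|\gamma|))\,ds$ of a path from $x$ to $y$ with $\min|\gamma|=m$. The optimal path has angular momentum $L$ and radial speed $q$, and $P$ is that speed regularized near a turning point. Similarly, $S_0$ is the least action for the potential $v\vee\lambda_1$ of a path through the origin. We assume nothing about uniqueness of minimizers or absence of caustics.

\item[(ii)] Assumption (A) holds for $|x|^\alpha$ with any $\alpha>0$, for $\log(1+|x|)$ and its iterates, and for $(|x|^2-1)^2$. It puts no restriction on $V$ on a compact set. Every $g$ in (H) is comparable on $[1,\infty)$ to a profile satisfying \eqref{A1}: for large $n$, take
\[
v(r)=\frac r{1+r}+\sum_{k\ge0}\big(g(2^{k+1})-g(2^k)\big)\frac{r^n}{r^n+2^{kn}}.
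\]
Some strengthening of (H) is unavoidable for an estimate in terms of a profile, since (H) does not distinguish $V$ from $2V$.

\item[(iii)] Taking $x=0$ and $t\to\infty$ in \eqref{main}, we recover the WKB form of the ground state:
\begin{equation}\label{gs}
\varphi_1(y)\simeq(1+|y|)^{-\frac{d-1}2}(1+v(|y|))^{-\frac14}\exp\Big(-\int_0^{|y|}\sqrt{2(v-\lambda_1)_+}\,dr\Big).
\end{equation}
For $v=r^\alpha$, condition \eqref{A2} allows $|U|\lesssim(1+|x|)^{b}$ for every $b<\alpha/2-1$. This range is optimal, because adding $r^{\alpha/2-1}$ to the profile at infinity changes \eqref{gs} by a power of $|y|$.

\item[(iv)] As in \cite{CW}, the proof is probabilistic. It uses the decomposition of a Brownian path at its minimum \cite{W,PY}, the spherical heat kernel bound of Nowak, Sj\"ogren and Szarek \cite{NSS}, and the description of passage times by sums of exponential variables \cite{Ke,Y}. The main steps are a uniform two-parameter saddle-point estimate (Lemma \ref{l32}) and a proof that the radii where it is only an upper bound can be ignored (Proposition \ref{p3}).
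\end{itemize}

For the anharmonic oscillators a single term suffices.

\begin{example}\label{ex}\it
Let $V(x)=|x|^\alpha$ with $\alpha>1$. Let $\gamma$ be the unique minimizer in
\[
\cS(t,x,y):=\min\Big\{\int_0^t\Big(\tfrac12|\dot\gamma_s|^2+|\gamma_s|^\alpha\Big)ds:\ \gamma_0=x,\ \gamma_t=y\Big\}.
\]
Let $E$ be the constant value of $|\gamma|^\alpha-\frac12|\dot\gamma|^2$, let $\rho:=\max\{1,\min_s|\gamma_s|,|E|^{1/\alpha}\}$, and let $t_*$ be the time that $\gamma$ spends in the unit ball. Then, for all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{mehler}
p(t,x,y)\simeq\big(t\wedge\rho^{1-\frac\alpha2}\big)^{-\frac d2}\Big[\Big(1+\frac{|x|}\rho\Big)\Big(1+\frac{|y|}\rho\Big)\Big]^{-\frac{d-1}2-\frac\alpha4}e^{-\cS(t,x,y)-\lambda_1t_*}.
\end{equation}
\end{example}

For potentials in (H) with no radial principal part we do not find the prefactor, but we do find the exponent.

\begin{proposition}\label{prop}
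Let $V$ be continuous and satisfy {\rm(H)}. Put $R:=2+|x|+|y|$ and
\[
\widetilde S(t,x,y):=\min\Big\{\int_0^t\Big(\tfrac12|\dot\gamma_s|^2+V(\gamma_s)\vee\lambda_1\Big)ds:\ \gamma_0=x,\ \gamma_t=y\Big\}.
\]
Suppose that $\Delta V(z)\le Cg(|z|)/|z|^2$ outside some ball, in the sense of distributions. Then there is $n_0$ such that, for all $t>0$ and $x,y\in\R^d$,
\[
R^{-n_0}(t\wedge1)^{-d/2}e^{-\widetilde S(t,x,y)}\lesssim p(t,x,y)\lesssim R^{n_0}(t\wedge1)^{-d/2}e^{-\widetilde S(t,x,y)}.
\]
The upper bound holds without the condition on $\Delta V$.
\end{proposition}

By \eqref{gs} one cannot take $n_0=0$. Some regularity is also needed, since changing $V$ on a line can change the action but does not change $p$.

\medskip

Section \ref{s2} contains the one-dimensional estimates. Sections \ref{s3} and \ref{s4} treat the paths that avoid, respectively visit, the ball of radius $K/w$. The three results above are proved in Section \ref{s5}.

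\section{Preliminaries}\label{s2}

Since $V\to\infty$, the spectrum of $\mathcal L^V$ consists of eigenvalues $\lambda_1<\lambda_2\le\cdots$. The eigenfunction expansion and the Cauchy--Schwarz inequality give, for $t\ge(s+s')/2$,
\begin{equation}\label{gap}
|e^{\lambda_1t}p(t,x,y)-\varphi_1(x)\varphi_1(y)|\le e^{-(\lambda_2-\lambda_1)(t-\frac{s+s'}2)}\big(e^{\lambda_1s}p(s,x,x)\,e^{\lambda_1s'}p(s',y,y)\big)^{1/2}.
\end{equation}
We use this for large times, and Jensen's inequality in the Feynman--Kac formula for bounded times. For $z,z'$ in any fixed ball we get
\begin{equation}\label{local}
p(s,z,z')\simeq(s\wedge1)^{-d/2}\exp\Big(-\frac{|z-z'|^2}{2s}-\lambda_1s\Big),\qquad s>0.
\end{equation}

From now until the proof of Theorem \ref{thm} we assume (A). A \emph{passage from $r$ to $b\le r$} is a one-dimensional Brownian path $\omega$ started at $r$ and stopped when it hits $b$. We write
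\[
\cT[f]:=\int f(\omega_s)\,ds,\qquad T:=\cT[1],\qquad A:=\cT[r^{-2}].
\]
For several independent passages these symbols denote sums over the passages. By $\Ee[G;T=s]$ we mean the density of the measure $\Ee[G;T\in ds]$. Given its duration, a passage is a shifted three-dimensional Bessel bridge, and we use the version of the density that this provides. It is continuous in $s$ for bounded continuous $G$, and hence lower semicontinuous for continuous $G\ge0$. So for such $G$, upper bounds need only be checked for almost every $s$.

Choose a continuous $\eps_0$ on $[0,\infty)$ such that $|U(z)|\le\eps_0(|z|)$ and $\eps_0(|\cdot|)$ still satisfies \eqref{A2}. Put
\[
c_d:=\frac{(d-1)(d-3)}8,\qquad\eps(r):=\eps_0(r)+\frac{|c_d|}{r^2},\qquad\kappa(s):=(s\wedge1)^{-\frac{d-1}2}(s\wedge1+\pi-\theta)^{-\frac{d-2}2}.
\]
Let $m_0:=K/w$, with $K$ to be fixed later. Write $p(t,x,y)=p^{\rm in}+p^{\rm out}$, where $p^{\rm out}$ is the contribution to the Feynman--Kac formula of the paths that avoid $\overline{B(0,m_0)}$. Thus $p^{\rm out}=0$ if $r_1\le m_0$.

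\begin{lemma}\label{l21}
If $r_1>m_0$, then $\int_{m_0}^{r_1}I^-(m)\,dm\lesssim p^{\rm out}\lesssim\int_{m_0}^{r_1}I^+(m)\,dm$. Here, for two independent passages from $r_1$ and $r_2$ to $m$,
\[
I^\pm(m):=(r_1r_2)^{-\frac{d-1}2}\,\Ee\Big[\kappa(A)\exp\Big(-\cT[v]-\frac{\theta^2}{2A}\pm\cT[\eps]\Big);T=t\Big].
\]
\end{lemma}

\begin{proof}
Bound $V$ by the radial functions $v\pm\eps_0$. Given the radial part of a Brownian motion in $\R^d$, the angular part is a Brownian motion on $S^{d-1}$ run with the clock $A$. By \cite[Theorem 1]{NSS} and the large-time bound stated after it, the spherical transition density at time $s$ and angle $\theta$ is $\simeq\kappa(s)e^{-\theta^2/2s}$ for all $s>0$. On positive paths that start at $r$ and end at $r'$, the law of the radial part has the density
\begin{equation}\label{bessel}
(r'/r)^{(d-1)/2}e^{-c_dA}
\end{equation}
with respect to Wiener measure, by Girsanov's theorem. Polar coordinates contribute the factor $r_2^{1-d}$. Finally, we decompose the unnormalized Brownian bridge from $r_1$ to $r_2$ at its minimum $m$ \cite{W,PY}. With weight $2\,dm$, it consists of independent passages from $r_1$ and $r_2$ to $m$ of total duration $t$, the second run backwards.
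\end{proof}

We shall tilt the passages. Given $m>0$ and $\eta,\zeta,L\ge0$, define for $r\ge m$
\begin{equation}\label{data}
\begin{gathered}
\beta(r):=m^{-2}-r^{-2},\qquad q^2:=\eta+2(v-v(m))+L^2\beta,\qquad Q:=q^2+\zeta,\\
F:=v'(m)+L^2/m^3,\qquad P^2:=Q+F^{2/3},\qquad h:=P(m).
\end{gathered}
\end{equation}
We call these data \emph{admissible} if $mh\ge M$, where $M\ge1$ will be fixed in Lemma \ref{l23}(iii). For the rest of this section the data are admissible, and no constant depends on them.

The function $Q'=2v'+2L^2/r^3$ has the doubling property in \eqref{A1}. Hence
\begin{equation}\label{basic}
Q'\simeq F\ \text{ and }\ P^2\simeq h^2+F(r-m)\ \text{ on }[m,5m],\qquad Q'\lesssim P^2/r\ \text{ on }[2m,\infty).
\end{equation}
Since $F\le h^3$ and $1/P\le1/h\le m$, it follows that $Q'\lesssim P^3$ and $P(r+1/P(r))\simeq P(r)$.

Let $\phi(r):=\Ee e^{-\cT[Q]/2}$ for a passage from $r$ to $m$, so that $\phi''=Q\phi$. Put
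\[
u:=-\phi'/\phi,\qquad\cK f(r):=2\int_r^\infty f(s)\frac{\phi(s)^2}{\phi(r)^2}\,ds .
\]
Then $u'=u^2-Q$, $\cK u=1$ and $(\cK f)'=2u\cK f-2f$.

\begin{lemma}\label{l22}
We have $\sqrt Q\le u\simeq P$, $\ 0\le u'\lesssim Q'/P$, $\ 0\le1/u-\cK1\lesssim Q'/P^4$, and
\begin{equation}\label{wkb}
\phi(r)\simeq\sqrt{h/P(r)}\,\exp\Big(-\int_m^r\sqrt Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\phi(r+s)/\phi(r)$ equals $\Ee e^{-\cT[Q]/2}$ for a passage from $r+s$ to $r$. As $Q$ increases, this ratio decreases in $r$ and is at most $e^{-s\sqrt{Q(r)}}$. So $u'\ge0$ and $u\ge\sqrt Q$. If $u(r)/P(r)$ were large, then $u'\ge u^2/2$ on $[r,r+1/P(r)]$, and $u$ would blow up there. Thus $u\lesssim P$. From $u'\le u^2$ we get
\begin{equation}\label{uinv}
1/u(r)\le1/u(s)+s-r,\qquad r\le s.
\end{equation}
Since $u(m+1/h)^2\gtrsim\eta+\zeta+F/h\gtrsim h^2$, this gives $u(m)\gtrsim h$. Hence $u\simeq P$.

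Next, $(u'\phi^2)'=-Q'\phi^2$, so $u'=\frac12\cK Q'$. We have $\cK Q'\lesssim Q'/P$, because $Q'$ is doubling, $ru(r)\gtrsim1$ and $\phi(s)\le\phi(r)e^{-u(r)(s-r)}$. Integration by parts gives $1/u-\cK1=\frac12\cK(u'/u^2)\lesssim Q'/P^4$.

For \eqref{wkb}, integrate the identity
\[
u=\sqrt Q+\frac{u'}{2u}+\frac{(u-\sqrt Q)^2}{2u}.
\]
The last term is at most $u'^2/u^3\lesssim Q'^2/P^5$. By \eqref{basic},
\[
\int_m^\infty\frac{Q'^2}{P^5}\lesssim F\int_m^{2m}\frac{Q'}{P^5}+\int_{2m}^\infty\frac{dr}{r^2P}\lesssim\frac F{h^3}+\frac1{mh}\lesssim1.\qedhere
\]
\end{proof}

For a passage from $r$ to $b\ge m$, let $\Qq$ be the probability with density $e^{-\cT[Q]/2}\phi(b)/\phi(r)$. We use the same letter for the expectation. Under $\Qq$ the path is a diffusion with generator $\frac12\partial^2-u\partial$.

\begin{lemma}\label{l23}
Consider a passage from $r$ to $b\ge m$.
\begin{itemize}
\item[(i)] $\Qq\cT[f]=\int_b^r\cK f$. The function $\mathfrak e:=1/q-\cK1$ is nonnegative. If $\zeta\int_b^r1/q\le1$, then $\int_b^rP\mathfrak e\lesssim1/P(b)$.
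\item[(ii)] Let $f$ be continuous with $|f|\le\chi u$ on $[b,\infty)$, where $\chi$ is continuous, nonincreasing and $\chi(b)\le u(b)/2$. Then
$\log\Qq e^{\cT[f]}\le\Qq\cT[f]+2\int_b^r\chi^2/u$. In particular, $\Var T\lesssim\int_b^rP^{-3}$.
\item[(iii)] If $M$ is large enough, then $\Qq e^{4\cT[\eps]}\le2$, and $\eps\le h^2$ on $[m,m+1/h]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim is the Green formula for the diffusion. Since $0\le1/q-1/u\le(u'+\zeta)/(qu^2)$, Lemma \ref{l22} gives $0\le P\mathfrak e\lesssim Q'/(qP^2)+\zeta/(qP)$. Now use $Q'=2qq'$ and the fact that $P^2-q^2$ is constant.

(ii) Let $y:=\cK(f+2\chi^2)$ and $Y(s):=\int_b^sy$. Then $|y|\le\chi+2\chi^2/u\le2\chi$, so
\[
(\tfrac12\partial^2-u\partial+f)e^Y=(\tfrac12y^2-2\chi^2)e^Y\le0.
\]
Optional stopping yields $\Qq e^{\cT[f]}\le e^{Y(r)}$, which gives the first claim. For the variance, take $f\equiv s$ and $\chi=s/u$, and let $s\downarrow0$.

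(iii) Let $\bar\eps(s):=\sup_{[s/2,2s]}\eps$. We have $\int_m^\infty ds/(s^2P)\le1/M$, which also controls the range $s\le1$. For $k\ge0$, the bounds $P^2\ge2(v-v(m))$ and $P\ge M/m$ give
\[
\int_{[2^k,2^{k+1}]\cap[m,\infty)}\frac{ds}P\lesssim\min\Big\{\sqrt{2^k/v'(2^k)},\ 4^k/M\Big\}.
\]
By \eqref{A2} and dominated convergence, $\int_m^\infty\bar\eps/P\to0$ as $M\to\infty$, uniformly in the data. Restricting the integral to $[m,m+1/h]$ gives the second claim. By \eqref{uinv}, $\phi(s)/\phi(r)\le(1+(s-r)u(s))^{-1}$ for $r\le s$. Fubini's theorem then gives $\int_m^\infty\cK\eps\le2\int_m^\infty\eps/u$. So $\Qq\cT[\eps]\le1/8$ for every starting point if $M$ is large, and Khas'minskii's lemma applies.
\end{proof}

\begin{lemma}\label{l24}
Let $\Lambda\ge1$. Consider a passage from $r$ to $b\ge m$ with $(r-b)P(b)\ge1/\Lambda$, and put $\sigma^2:=\int_b^rP^{-3}$. The following hold with constants depending on $\Lambda$.
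\begin{itemize}
\item[(i)] If $f$ is continuous and $f\ge-kP^2$ on $[b,r]$, where $k\ge1$, then $\Qq[e^{\cT[f]};T=s]\lesssim k\sigma^{-1}\Qq e^{\cT[f]}$ for all $s$.
\item[(ii)] Let $X$ be independent of the passage, with $\Var X\le\Lambda\sigma^2$. Then the $\Qq$-density of $T+X$ is $\gtrsim1/\sigma$ at every $s$ with $-c\sigma\le s-\Qq(T+X)\le\Lambda\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\Qq e^{\cT[f]}<\infty$. Put $W:=Q/2-f$, and weight Wiener measure by $e^{-\cT[W]}$, normalized. Let $T'$ be the time that remains after the last visit to $r$. Under Wiener measure this final piece is independent of the earlier one, and it is $r$ minus a three-dimensional Bessel process run from $0$ to $r-b$ \cite{W}. The weight is multiplicative, so it preserves the independence.

By the Feynman--Kac formula, the Laplace transform of $T'$ at $z\ge0$ is $y_0(b)/y_z(b)$, where $\frac12y_z''=(W+z)y_z$, $y_z(r)=0$ and $y_z'(r)=-1$. By Hadamard's theorem this equals $\prod_j(1+z/\mu_j)^{-1}$, where $\mu_j$ are the Dirichlet eigenvalues of $-\frac12\partial^2+W$ on $(b,r)$. They are positive because the weight is integrable. Thus $T'$ is a sum of independent exponential variables, and its density $\pi_0$ is log-concave. We recall from \cite[Section 5]{LV} that a log-concave density with standard deviation $\sigma'$ is at most $1/\sigma'$, and is at least $c/\sigma'$ within $c\sigma'$ of its mean.

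Starting from $b$, cut $[b,r]$ into intervals $[b_j,b_j+1/(\Lambda P(b_j))]$, and discard the last, incomplete one. Test functions supported in the first $j$ intervals show that $\mu_j\lesssim kP(b_j)^2$. Hence $\Var T'=\sum\mu_j^{-2}\gtrsim\sigma^2/k^2$, and (i) follows.

(ii) Take $f=0$. Then $\sigma'^2:=\Var T'\simeq\sigma^2$, by the above and Lemma \ref{l23}(ii). Let $s=\Qq T'+l\sigma'$ with $l\ge0$. Choose $\nu\in[0,\mu_1)$ with $\sum(\mu_j-\nu)^{-1}=s$; then $\nu\sigma'^2\le l\sigma'$. The tilted density $\pi_\nu\propto e^{\nu\,\cdot}\pi_0$ has mean $s$. By the triangle inequality in $\ell^2$, its standard deviation is at most $(1+l)\sigma'$. So, by Jensen's inequality,
\[
\pi_0(s)\ge e^{-\nu l\sigma'}\pi_\nu(s)\ge\frac{ce^{-l^2}}{(1+l)\sigma'}.
\]
Thus $\pi_0\gtrsim1/\sigma$ on $[\Qq T'-2c\sigma,\Qq T'+C\sigma]$ for a small $c$ and any fixed $C$. The variable $X':=T+X-T'$ is independent of $T'$ and has variance $\lesssim\sigma^2$. By the inequalities of Cantelli and Chebyshev, $-C'\sigma\le X'-\Qq X'\le c\sigma$ with probability $\gtrsim1$ if $C'$ is large. Convolution gives (ii).
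\end{proof}

\section{Two-sided estimates for paths that avoid the central ball}\label{s3}

In this section $m_0\le m<r_1$. We use the data \eqref{data} with $L$ and $\eta=q(m)^2$ taken from the maximizer in \eqref{Sm}, and with $\zeta=1/t$. This agrees with the notation of the introduction. In the variables $\eta\ge0$ and $L\in\R$, the function to be maximized is
\[
\Psi(m,\eta,L):=\Big(v(m)-\frac\eta2-\frac{L^2}{2m^2}\Big)t+L\theta+\oint_mq .
\]
It tends to $-\infty$ as $\eta+L^2\to\infty$, and it is $C^1$ up to $\eta=0$. Put
\[
\tau:=t-\oint_m\frac1q,\qquad\bar a:=\frac t{m^2}-\oint_m\frac\beta q=\frac\tau{m^2}+\oint_m\frac1{r^2q}.
\]
Then $\partial_\eta\Psi=-\tau/2$, $\partial_L\Psi=\theta-L\bar a$ and $\partial_m\Psi=F\tau-2\sqrt\eta$. So the maximizer satisfies
\begin{equation}\label{kkt}
\tau\ge0,\qquad\tau\eta=0,\qquad L\bar a=\theta .
\end{equation}
In particular $0\le L\le\pi r_2^2/t$ and $\sqrt\eta\le2(r_2-m)/t$. Being unique and bounded, the maximizer is continuous in $m$.

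\begin{lemma}\label{l31}
If $K$ is large enough, the data are admissible for every $m\in[m_0,r_1)$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $K$. Suppose that $mh<M$. Then $m^3v'(m)+L^2\le C$ and $\eta+1/t\le C/m^2$. By \eqref{A1}, $m\le C$. Since $w\ge K/m$, we get $\delta\ge(K^2-C)/m^2$, whereas $q^2\le2v+C/m^2$. For large $K$ it follows that
\[
q_0\ge K/m,\qquad q\le q_0\ \text{ on }[m,\infty),\qquad q\le C/m\ \text{ on }[m,2m].
\]
The range $r\le2m$ therefore contributes at most $4m^2/K$ to $t=\oint_01/q_0$. If $r_2\le2m$, this contradicts $1/t\le C/m^2$. If $r_2>2m$, we get $t\ge\oint_m1/q\ge m^2/C+t-4m^2/K$, which is again impossible for large $K$.
\end{proof}

We shall repeatedly use the elementary bounds
\begin{equation}\label{elem}
L^2\beta\le q^2,\qquad(mh)^{-2}\lesssim a\le1,\qquad h^{-4}\lesssim\sigma_1^2\le4m^2a/h^2 .
\end{equation}

\begin{lemma}\label{l32}
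We have $I^+(m)\lesssim\Phi(m)$. If $\Lambda\ge1$ and
\begin{equation}\label{good}
\tau h^2\le\Lambda,\qquad(r_2-m)h\ge1/\Lambda,
\end{equation}
then also $I^-(m)\ge c_\Lambda\Phi(m)$.
\end{lemma}

\begin{proof}
When $T=t$ we have the identity
\[
\cT[v]+\frac{\theta^2}{2A}=\frac12\cT[Q]+Et+L\theta-\frac12+\frac{(LA-\theta)^2}{2A}.
\]
Also $0\le\oint_m(\sqrt Q-q)\le\frac1{2t}\oint_m1/q\le\frac12$. By \eqref{wkb}, it therefore suffices to compare
\[
J^\pm:=\Qq\Big[\kappa(A)\exp\Big(-\frac{(LA-\theta)^2}{2A}\pm\cT[\eps]\Big);T=t\Big]\qquad\text{with}\qquad\frac{\kappa(a)}\Sigma .
\]

{\bf Case 1: $(r_2-m)h\ge1/\Lambda$.} Constants may depend on $\Lambda$; for the upper bound we take $\Lambda=1$. Put $b_i:=r_i$ if $r_2\le3m$, and $b_i:=r_i\wedge2m$ otherwise. Cut the $i$-th passage when it first hits $b_i$. The two \emph{inner} passages go from $b_i$ to $m$, and we mark sums over them by the index $1$. The two \emph{outer} passages go from $r_i$ to $b_i$, and we mark sums over them by the index $2$. All four are independent. Let $\oint^{(1)}$ and $\oint^{(2)}$ be the corresponding parts of $\oint_m$.

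We have $\int_m^{b_2}P^{-3}\simeq\sigma_1^2$. If $r_2>3m$, then also $\int_{b_2}^{r_2}P^{-3}\simeq\sigma_2^2\gtrsim P(2m)^{-4}$. If $r_2\le3m$, the outer passages are trivial, and all statements below about the index $2$ are to be omitted. In that case $\Sigma\simeq\sigma_1$, because $\bar r\le4m$ gives $\sigma_2\lesssim\sigma_1$ and $L^2\sigma_2^2\lesssim m^4a$.

Define
\[
t_2:=\oint^{(2)}\frac1q,\quad t_1:=t-t_2,\quad f_1:=-\frac{L\beta}{\sqrt a},\quad f_2:=\frac L{r^2\sqrt a},\quad Y_j:=\cT_j[f_j]-\oint^{(j)}\frac{f_j}q,
\]
and let $\varpi:=m^2\sqrt a/L\in(0,\infty]$. By \eqref{kkt},
\begin{equation}\label{split}
\frac{LA-\theta}{\sqrt a}=\frac{T_1-t_1}\varpi+Y_1+Y_2 .
\end{equation}

\emph{Means.} By Lemma \ref{l23}(i),
\begin{equation}\label{means}
0\le t_1-\Qq T_1\le\tau+Ch^{-2},\qquad0\le t_2-\Qq T_2\lesssim\sigma_2 .
\end{equation}
By \eqref{elem}, $|f_1|\le P/(m\sqrt a)$ on $[m,\infty)$ and $|f_2|\le P/(r\sqrt a)$ on $[2m,\infty)$. Both bounds are $\lesssim hP$. Since $|f_j'|=2L/(r^3\sqrt a)$ decreases, $|\cK f_j-f_j\cK1|\lesssim|f_j'|/P^2$. Hence $|\cK f_j-f_j/q|\lesssim hP\mathfrak e+|f_j'|/P^2$. By the Cauchy--Schwarz inequality,
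\[
\Big(\int_m^{r_2}\frac{|f_j'|}{P^2}\Big)^2\le4\int_m^{r_2}\frac{L^2}{r^4P^3}\le\frac2m\int_m^\infty\frac{Q'}{P^3}=\frac4{mh}.
\]
With Lemma \ref{l23}(i), this gives $|\Qq Y_j|\lesssim1$.

\emph{Moments.} Apply Lemma \ref{l23}(ii) to small multiples of $\pm f_1$, $\pm f_2$ and $1/(ar^2)$. For $\chi$ take small multiples of $1/(m\sqrt a)$, $1/(r\sqrt a)$ and $1/(ar^2u)$, respectively. All three are $\lesssim h$. By the definition of $a$, the integral of $\chi^2/u$ over the relevant range is bounded, and so is $\Qq A/a\le\oint_m1/(ar^2u)$. So there is $c_1\in(0,1)$ with
\[
\Qq e^{4c_1|Y_j|}+\Qq e^{4c_1A_j/a}\lesssim1.
\]

We also need negative moments of $A_1$. Let $\ell:=b_2-m\in[1/(\Lambda h),2m]$. By \eqref{basic}, $a\lesssim\ell/(m^2P(b_2))$. Let $T_*$ be the exit time from $(m,b_2+\ell)\subset(m,5m)$ of the passage started at $b_2$. Then $A_1\ge T_*/(25m^2)$. The drift on this interval is $O(P(b_2))$, so for small $s$
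\[
\Qq\big(T_*\le s\ell/P(b_2)\big)\le4e^{-\ell P(b_2)/(8s)}\le4e^{-1/(8\Lambda s)}.
\]
Thus every moment of $a/A_1$ is bounded.

\emph{Densities.} Put
\[
G_j^0:=\exp\big(c_1|Y_j|+c_1A_j/a+\cT_j[\eps]\big),\qquad G_1:=(1+a/A_1)^dG_1^0,\qquad G_2:=G_2^0.
\]
We claim that
\begin{equation}\label{Gj}
\Qq G_j\lesssim1,\qquad\Qq[G_j;T_j=s]\lesssim1/\sigma_j\quad\text{for all }s.
\end{equation}
H\"older's inequality and Lemma \ref{l23}(iii) give the first bound, and also $\Qq[(1+a/A_1)G_1]\lesssim1$. For the second, use $e^{|z|}\le e^z+e^{-z}$, and apply Lemma \ref{l24}(i) to the passage with $i=2$. Since $1/(ar^2)\lesssim P^2$, we get for $k\ge0$
\[
\Qq[e^{-kA_j/a}G_j^0;T_j=s]\lesssim(1+k)\sigma_j^{-1}\,\Qq[e^{-kA_j/a}G_j^0].
\]
Take $k=0$, and for $j=1$ also integrate against $k^{d-1}dk$. This proves \eqref{Gj}.

\emph{Upper bound.} We have $\kappa(A)\lesssim\kappa(a)(1+a/A_1)^d$ and $z^2/(2A)\ge c_1|z|/\sqrt a-c_1A/a$. By \eqref{split},
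\[
J^+\lesssim\kappa(a)\,\Qq\big[G_1G_2e^{-c_1|T_1-t_1|/\varpi};T_1+T_2=t\big].
\]
If $r_2\le3m$, the right side is $\lesssim\kappa(a)/\sigma_1$. Otherwise it is a convolution, which \eqref{Gj} bounds in three ways:
\[
J^+\lesssim\kappa(a)\frac{\min\{\sigma_1,\sigma_2,\varpi\}}{\sigma_1\sigma_2}\simeq\frac{\kappa(a)}\Sigma .
\]

\emph{Lower bound.} Suppose now that $\tau h^2\le\Lambda$. By \eqref{means}, \eqref{elem} and Lemma \ref{l24}(ii), the density of $T_j$ is $\gtrsim1/\sigma_j$ when $|s-t_j|\le c\sigma_j$. By \eqref{Gj} and Markov's inequality, the same holds for $\Qq[\I_{\{G_j\le C_1\}};T_j=s]$ if $C_1$ is large. Restrict $J^-$ to
\[
G_1\le C_1,\qquad G_2\le C_1,\qquad|T_1-t_1|\le c\min\{\sigma_1,\sigma_2,\varpi\}.
\]
There $A\simeq a$ and $\cT[\eps]\lesssim1$, and \eqref{split} is bounded. So the integrand is $\gtrsim\kappa(a)$, and $J^-\gtrsim\kappa(a)/\Sigma$.

{\bf Case 2: $(r_2-m)h<1$.} Only the upper bound remains to be proved. Here $a\simeq(mh)^{-2}$ and $\Sigma\simeq h^{-2}$. One of the two passages lasts at least $t/2\ge h^{-2}/2$. By Lemma \ref{l23}(iii), it suffices to show that a single passage from $r\in(m,m+1/h)$ to $m$ satisfies
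\[
\Qq\big[(1+a/A)^de^{\cT[\eps]};T=s\big]\lesssim h^2,\qquad s\ge h^{-2}/2.
\]
For a passage from $m+1/h$ this holds for all $s$, by the proof of \eqref{Gj}. By the strong Markov property and Lemma \ref{l23}(iii), it then holds for the paths that reach $m+1/h$. On the other paths $A\ge s/(4m^2)\gtrsim a$ and $\cT[\eps]\le h^2s$, and the density of $\Qq$ is at most $1/\phi(r)\lesssim1$. The Brownian exit time from an interval of length $1/h$ has density $\lesssim h^2e^{-\pi^2h^2s/2}$ at such $s$. This finishes the proof.
\end{proof}

To remove the restriction \eqref{good}, we study the dependence on $m$. In the rest of this section, primes on $S$, $\eta$ and $L$ denote derivatives in $m$.

\begin{lemma}\label{l33}
The function $S$ is locally Lipschitz on $[m_0,r_1)$, and $S'=F\tau-2\sqrt\eta$ almost everywhere. There is $c_2>0$ such that, for every $m$, the functions $h$ and $\Phi e^S$ vary by a bounded factor on $[m,m+c_2/h(m)]\cap[m_0,r_1)$.
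\end{lemma}

\begin{proof}
Wherever $\eta$ and $L$ are differentiable, put $z_0:=F-\eta'/2$ and $z(r):=z_0-LL'\beta(r)$. Then $\frac d{dm}q(r)^2=-2z(r)$. Differentiating $L\bar a=\theta$ gives
\begin{equation}\label{dL}
\bar aL'=\frac{2L\tau}{m^3}+L\oint_m\frac{\beta z}{q^3},\qquad\text{so}\qquad LL'\Big(\bar a+\oint_m\frac{L^2\beta^2}{q^3}\Big)=\frac{2L^2\tau}{m^3}+z_0\oint_m\frac{L^2\beta}{q^3}.
\end{equation}
This is legitimate even if $\eta=0$, since $\beta/q^3=O((r-m)^{-1/2})$. In the last integral use $L^2\beta\le q^2$ for $r\le2m$, and $\beta\le\frac43m^2\beta^2$ for $r>2m$. If $z_0\ge0$, we obtain
\begin{equation}\label{LL}
0\le LL'\le4m^2z_0+\frac{2L^2}m\I_{\{\tau>0\}}.
\end{equation}

On the open set $\{\eta>0\}$ the maximum in \eqref{Sm} is interior and nondegenerate, so $\eta$ and $L$ are $C^1$ there. Differentiating $\tau=0$ gives $\oint_mz/q^3=2/\sqrt\eta$. Multiplying the first identity in \eqref{dL} by $L'$, we find
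\[
\oint_m\frac{z^2}{q^3}+\bar aL'^2=\frac{2z_0}{\sqrt\eta}.
\]
Thus $z_0\ge0$. Let $\ell:=\min\{\eta/F,\,r_2-m,\,m/16\}$. On $[m,m+\ell]$ we have $q^2\lesssim\eta$, and $z\ge z_0/2$ by \eqref{LL}. The last display then gives
\[
z_0\lesssim\eta/\ell\lesssim F+\sqrt\eta/t+\eta/m\lesssim h^3 .
\]
So $|\eta'|\lesssim h^3$ on $\{\eta>0\}$. As $\eta$ is continuous and nonnegative, it is locally Lipschitz everywhere, and $z_0=F$ almost everywhere on $\{\eta=0\}$. The equation $L\bar a=\theta$ is $C^1$ in $(m,\eta,L)$ and has positive $L$-derivative. So $L$ is locally Lipschitz too. The claims about $S$ now follow from the chain rule and \eqref{kkt}. By \eqref{LL}, almost everywhere,
\begin{equation}\label{slow}
|\eta'|+\frac{|LL'|}{m^2}+\sup_{r\ge m}|z(r)|\lesssim h^3 .
\end{equation}

Let $m<\tilde m\le m+c_2/h(m)$, and let $H$ be the maximum of $h$ on $[m,\tilde m]$. By \eqref{slow} and $mh\ge1$, any two values $h_1,h_2$ of $h$ on this interval satisfy
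\[
h_1^2\lesssim h_2^2+c_2H^3/h(m)+c_2^{2/3}H^2 .
\]
For small $c_2$, continuity in $\tilde m$ gives first $H\lesssim h(m)$, and then $h\simeq h(m)$ on the interval.

So, from $m$ to $\tilde m$, the value $q(r)^2$ changes by $O(h^2)$, and $P(r)$ changes by a bounded factor, for every $r\ge\tilde m$. The limits of integration $m$, $2m$ and $\bar r$ move by $O(1/h)$. This alters $a$, $\sigma_1^2$ and $\sigma_2^2$ by at most constant multiples of
\[
(mh)^{-2},\qquad h^{-4},\qquad h^{-1}P(2m)^{-3},
\]
respectively. Also $L^2$ changes by $O(m^2h^2)$. By \eqref{elem}, which includes $L\lesssim mP(2m)$, these changes affect $a$ and $\Sigma$ by bounded factors only.
\end{proof}

\begin{proposition}\label{p3}
If $r_1>m_0$, then
\[
p^{\rm out}\lesssim\int_{m_0}^{r_1}\Phi(m)\,dm\lesssim p^{\rm out}+\frac{\Phi(m_0)}{h(m_0)}.
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemmas \ref{l21} and \ref{l32}. For the second, interpolate $\log(\Phi e^S/h)$ linearly between the points $m_{k+1}=m_k+c_2/h(m_k)$ in $[m_0,r_1)$, and keep it constant after the last one. Exponentiate and multiply by $e^{-S}$. By Lemma \ref{l33}, this gives a locally Lipschitz function $N\simeq\Phi/h$ with $N'\le(Ch-F\tau)N$. Put $\mathcal I:=N(m_0)+\int_{m_0}^{r_1}hN$, which is finite because $h$ is bounded. Integrating the differential inequality, we get
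\[
\sup N+\int_{m_0}^{r_1}F\tau N\lesssim\mathcal I .
\]

Let $\Lambda$ be large. If $\tau h^2>\Lambda$, then $\eta=0$ and $1/t\le h^2/2$, so $F\tau\gtrsim\Lambda h$. Such $m$ contribute at most $C\mathcal I/\Lambda$ to $\int hN$. If $(r_2-m)h(m)<1/\Lambda$, then $\int_m^{r_1}h\lesssim1/\Lambda$ by Lemma \ref{l33}. So these $m$ also contribute at most $C\mathcal I/\Lambda$. Fix $\Lambda$ so that the two contributions add up to at most $\mathcal I/2$. All other $m$ satisfy \eqref{good}, and they contribute $\lesssim p^{\rm out}$ by Lemmas \ref{l21} and \ref{l32}.
\end{proof}

\section{Two-sided estimates for paths that visit the central ball}\label{s4}

We first complete the choice of $K$. Suppose that $r_2>m_0$. Then $t\ge\int_0^{1/w}1/q_0$, so $1/t\le w\sqrt{2v(1)+2\delta}$. Hence $w^2\simeq1+\delta$, uniformly in $K$. For large $K$ it follows that $v(m_0)+\delta\ge2\lambda_1$. On $[m_0,\infty)$ we then have, uniformly in $K$,
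\[
\hat q^2:=2(v-\lambda_1+\delta)\simeq v+w^2.
\]
So for large $K$ the data \eqref{data} with $m=m_0$, $q=\hat q$ and $L=\zeta=0$ are admissible.

The difference $q_0^2-\hat q^2=2(\lambda_1-v)_+$ is bounded and has bounded support. So $\int_{m_0}^\infty(1/\hat q-1/q_0)\le Cw^{-3}$, with $C$ independent of $K$. This integral vanishes unless $v(m_0)<\lambda_1$, and in that case $\int_0^{m_0}1/q_0\ge K/(2w^2)$. Hence, for large $K$,
\begin{equation}\label{hat}
0\le\int_{m_0}^\infty(q_0-\hat q)\lesssim1,\qquad0\le\int_{m_0}^\infty\Big(\frac1{\hat q}-\frac1{q_0}\Big)\le\frac12\int_0^{m_0}\frac1{q_0}.
\end{equation}
We now fix $K$ so that all this and Lemma \ref{l31} hold. From here on constants may depend on $K$. In particular, $q_0\lesssim w$ on $[0,3m_0]$.

\begin{lemma}\label{l41}
We have $p^{\rm in}\lesssim\Phi_0\lesssim p(t,x,y)$.
\end{lemma}

\begin{proof}
{\bf Case 1: $r_2\le3m_0$.} Here $2\delta t\le\oint_0q_0\lesssim1$. So $S_0=\lambda_1t+O(1)$ and $w^2\simeq1+1/t$. Also $\delta\sigma_0\lesssim1$ and $\psi(r_i)\simeq1$. Since $t\gtrsim r_2/w$, we have $|x-y|^2/t\lesssim1$. Thus \eqref{local} gives $p(t,x,y)\simeq w^de^{-\lambda_1t}\simeq\Phi_0$.

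{\bf Case 2: $r_2>3m_0$.} Run a Brownian motion from $x$ until it enters $\overline{B(0,m_0)}$, and an independent one from $y$ until it enters $\overline{B(0,2m_0)}$. Let $Z_1,Z_2$ be the endpoints, $T$ the total time, and $\mathcal V$ the total integral of $V$. We apply the strong Markov property twice, together with the symmetry of $p$ (compare \cite[Lemma 2.1]{CW}), and get
\[
p^{\rm in}=\Ee\big[e^{-\mathcal V}p(t-T,Z_1,Z_2)\I_{\{T<t\}}\big].
\]
Here $|Z_1-Z_2|\simeq1/w$. By \eqref{local}, $p(s,Z_1,Z_2)\lesssim w^de^{-\lambda_1s}$ for all $s$. The reverse bound holds when $w^{-2}\lesssim s\lesssim1/\delta$.

Use \eqref{bessel} to pass to passages from $r_1\vee m_0$ to $m_0$ and from $r_2$ to $2m_0$. Tilt them with the data above, for which $P^2\simeq w^2+v$. We have
\[
\cT[v]+\lambda_1(t-T)=\tfrac12\cT[\hat q^2]+(\lambda_1-\delta)t+\delta(t-T).
\]
So \eqref{wkb} and \eqref{hat} give, for any fixed $c,C>0$,
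\[
\Qq\big[e^{-\cT[\eps]}\I_{\{cw^{-2}\le t-T\le C/\delta\}}\big]\lesssim\frac{p^{\rm in}}{w^d\psi(r_1)\psi(r_2)e^{-S_0}}\lesssim\Qq\big[e^{\cT[\eps]-\delta(t-T)}\I_{\{T<t\}}\big].
\]
Since $\int_{2m_0}^{r_2}P^{-3}\simeq\sigma_0^2$, Lemmas \ref{l23}(iii) and \ref{l24}(i) give $\Qq[e^{\cT[\eps]};T=s]\lesssim1/\sigma_0$. Hence the right side is $\lesssim\min\{1,1/(\delta\sigma_0)\}$.

For the left side, Lemma \ref{l23}(i) and \eqref{hat} give
\[
w^{-2}\lesssim\frac12\int_0^{m_0}\frac1{q_0}\le t-\Qq T\le\frac{3m_0}{\sqrt{2\delta}}+Cw^{-2}\lesssim\frac1\delta .
\]
By Lemma \ref{l24}(ii) and the Cauchy--Schwarz inequality, $\Qq[e^{-\cT[\eps]};T=s]\gtrsim1/\sigma_0$ when $|s-\Qq T|\le c\sigma_0$. Integrating over $0\le\Qq T-s\le c\min\{\sigma_0,1/\delta\}$ shows that the left side is $\gtrsim\min\{1,1/(\delta\sigma_0)\}$. Thus $p^{\rm in}\simeq\Phi_0$.
\end{proof}

\begin{lemma}\label{l42}
If $r_1>m_0$, then $\Phi(m_0)/h(m_0)\lesssim\Phi_0$.
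\end{lemma}

\begin{proof}
We use the notation of Section \ref{s3} at $m=m_0$. The pair $(\lambda_1-\delta,0)$ is allowed in \eqref{Sm}, so $S(m_0)\ge S_0-C$ by \eqref{hat}.

Next we show that $X:=\eta+L^2/m_0^2\lesssim w^2$. If $X/w^2$ is large, then $q\ge q_0$ on $[2m_0,\infty)$. Comparing the two expressions for $t$ and using \eqref{kkt}, we get
\[
\frac{m_0}w\lesssim\int_0^{m_0}\frac1{q_0}\le\tau+\oint_{m_0}\frac{\I_{\{r\le2m_0\}}}q\le\min\Big\{\frac{2m_0}{\sqrt\eta},\frac{4\pi m_0^2}L\Big\}\lesssim\frac{m_0}{\sqrt X}.
\]
This proves the bound on $X$. With Lemma \ref{l31} it gives $h\simeq w$, $P^2\simeq w^2+v$ and $a\simeq1$. Moreover $w^2\Sigma\gtrsim1+w^2\sigma_0\ge1+\delta\sigma_0$. Inserting these bounds in \eqref{Phi} and comparing with \eqref{Phi0} proves the lemma.
\end{proof}

\section{Proofs}\label{s5}

\begin{proof}[Proof of Theorem $\ref{thm}$]
If $r_1\le m_0$, then $p(t,x,y)=p^{\rm in}$, and Lemma \ref{l41} applies. Otherwise, combine Proposition \ref{p3} with Lemmas \ref{l41} and \ref{l42}.
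\end{proof}

\begin{proof}[Proof of Example $\ref{ex}$]
Here it is shorter to use convexity than to evaluate \eqref{main}. Put $r=r_s:=|\gamma_s|$, $m:=\min_sr_s$ and $\vartheta(r):=r^{1-\alpha/2}$. The angular momentum $L$ of $\gamma$ satisfies $L^2\le4\rho^{2+\alpha}$, and
\begin{equation}\label{orbit}
\dot r^2=2r^\alpha-2E-L^2/r^2,\qquad\frac{d^2}{ds^2}r^2=2|\dot\gamma|^2+2\alpha r^\alpha=(4+2\alpha)r^\alpha-4E .
\end{equation}
So $r^2$ is convex in $s$. Its second derivative is at least $2(r\vee\rho)^\alpha$ unless $r<\rho=1$.

{\bf Case 1: $t_*\le T_0$, for any fixed $T_0$.} Fix a large $K_1=K_1(\alpha)$, and let $[s_1,s_2]:=\{s:r_s\le K_1\rho\}$. By the above, $s_2-s_1\lesssim\vartheta(\rho)$. On the two \emph{arms} $[0,s_1)$ and $(s_2,t]$, which may be empty, we have $\dot r^2=2r^\alpha(1+O(\rho/r))$. Hence $ds/\vartheta(r)\simeq|dr|/r$ there.

Let $b$ be a Brownian bridge from $0$ to $0$ of length $t$. By the Cameron--Martin formula and $\ddot\gamma=\nabla V(\gamma)$,
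\[
p(t,x,y)=(2\pi t)^{-d/2}e^{-\cS}Z,\qquad Z:=\Ee e^{-\int_0^tD_s(b_s)ds},\qquad D_s(z):=V(\gamma_s+z)-V(\gamma_s)-\nabla V(\gamma_s)\cdot z .
\]
We compare $D_s$ with a quadratic form $D_s^0(z)=\frac12z\cdot H_sz$. Put $H_s=0$ on $[s_1,s_2]$. On the first arm, let $H_s$ be diagonal in an orthonormal basis containing $x/|x|$. Its entries are $\ddot f/f$, where $f=r^{\alpha/2}$ in the direction of $x$ and $f=r$ in the other directions. On the second arm do the same with $y$. By \eqref{orbit}, these entries equal $\alpha(\alpha-1)r^{\alpha-2}$ and $\alpha r^{\alpha-2}$, up to factors $1+O(\rho/r)$. The angular speed is $L/r^2$, so $\gamma_s/r_s$ is within $O(\rho/r)$ of the direction of the endpoint. Thus, on the arms,
\begin{equation}\label{Hs}
H_s=\nabla^2V(\gamma_s)+O(\rho r^{\alpha-3}),\qquad H_s\simeq\vartheta(r)^{-2}\,\mathrm{Id}.
\end{equation}
Let $Z_0:=\Ee e^{-\int D^0_s(b_s)ds}$, and let $\mu$ be the law of $b$ weighted by $e^{-\int D^0_s(b_s)ds}/Z_0$. It is centred Gaussian, with squared Cameron--Martin norm $\int(|\dot\xi|^2+\xi\cdot H\xi)$. Put $\vartheta_s:=\vartheta(r_s\vee\rho)$. Within $C\vartheta_s$ of any $s$ there is either an endpoint of $[0,t]$, or an interval of length $c\vartheta_s$ on which $H\gtrsim\vartheta_s^{-2}$. Hence $\Ee_\mu|b_s|^2\lesssim\vartheta_s$.

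\emph{Step 1: $Z\simeq Z_0$.} Let $D_s^*$ be the Legendre transform of $D_s$. We claim that
\begin{equation}\label{dual}
\Ee_\mu\int_0^t(D_s^0-D_s)(b_s)\,ds\le\log\frac Z{Z_0}\le\Ee_\mu\int_0^t\big(D_s^*(H_sb_s)-D_s^0(b_s)\big)\,ds .
\end{equation}
The first bound is Jensen's inequality. For the second we use the Bou\'e--Dupuis formula \cite{BD} for a Brownian motion $B$,
\[
-\log\Ee e^{-\Gamma(B)}=\inf_\xi\Ee\Big[\frac12\int_0^t|\dot\xi|^2+\Gamma(B+\xi)\Big].
\]
Here $\xi$ ranges over adapted processes with $\xi_0=0$ and $\Ee\int|\dot\xi|^2<\infty$. The formula holds for square integrable $\Gamma\ge0$ by \cite[Theorem 7]{U}. Write $b^\xi_s:=(B+\xi)_s-\frac st(B+\xi)_t$.

For $Z_0$ the functional on the right is continuous, quadratic and coercive, so it has a minimizer $\xi^0$. The relative entropy of the law of $B+\xi^0$ is at most $\frac12\Ee\int|\dot\xi^0|^2$; see \cite{Le}. By the Gibbs variational principle, $X:=b^{\xi^0}$ therefore has law $\mu$. In the formula for $Z$, use
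$D_s(b_s^\xi)\ge b_s^\xi\cdot H_sX_s-D_s^*(H_sX_s)$.
The resulting functional of $\xi$ is convex. At $\xi^0$ it has the same derivative as the functional for $Z_0$, namely zero. So it is minimal at $\xi^0$, and its value there gives the second bound in \eqref{dual}.

On $[s_1,s_2]$ we have $D_s^*(0)=0$ and $0\le D_s(z)\lesssim|z|^2(r+|z|)^{\alpha-2}$. This gives $\Ee_\mu\int_{s_1}^{s_2}D_s\lesssim1$ at once if $\rho=1$ or $\alpha\ge2$. In the remaining case $r_s\ge\rho^{\alpha/2}|s-s_*|$, where $s_*$ minimizes $r$. As $\alpha>1$, we get $\int_{s_1}^{s_2}r^{\alpha-2}\lesssim1/\vartheta(\rho)$, and the same bound follows.

On the arms, note that $D_s^*$ is the first-order Taylor remainder of $V^*=c|\cdot|^{\alpha/(\alpha-1)}$ at $\nabla V(\gamma_s)$. By homogeneity and \eqref{Hs}, both integrands in \eqref{dual} are bounded in absolute value by
\[
Cr^\alpha\big[(\rho/r)(|b_s|/r)^2+(|b_s|/r)^3+(|b_s|/r)^n\big]
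\]
for some $n=n(\alpha)\ge3$. The expectation of this is $\lesssim\vartheta(r)^{-1}(\rho/r+r^{-1/2})$, which has a bounded integral. So $Z\simeq Z_0$.

\emph{Step 2: evaluation of $Z_0$.} Consider one coordinate on the first arm, if that arm is nonempty. The Feynman--Kac kernel from $0$ to $z$ over $[0,s_1]$ is $(2\pi j)^{-1/2}\exp(-j'z^2/2j)$, evaluated at $s_1$. Here
\[
j(s)=f(0)f(s)\int_0^sf^{-2}
\]
solves $j''=(\ddot f/f)j$, $j(0)=0$, $j'(0)=1$. This kernel is $j'^{-1/2}$ times a centred Gaussian density of variance $k:=j/j'$. We have $k'=1-(\ddot f/f)k^2$ and $k(0)=0$. On the last stretch of the arm, of length $s_1\wedge c\vartheta(\rho)$, we have $\ddot f/f\simeq\vartheta(\rho)^{-2}$. Hence $k(s_1)\simeq s_1\wedge\vartheta(\rho)$. Since $\vartheta(r)f^{-2}$ is a negative power of $r$, also $\int_0^{s_1}f^{-2}\simeq f(s_1)^{-2}(s_1\wedge\vartheta(\rho))$. Therefore $j'(s_1)\simeq f(0)/f(s_1)$.

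So the product of the factors $j'^{-1/2}$ over the $d$ coordinates is $\simeq(1+|x|/\rho)^{-(d-1)/2-\alpha/4}$. The second arm is treated in the same way. By the Markov property, $(2\pi t)^{-d/2}Z_0$ is the product of these factors and the value at $0$ of a centred Gaussian density. Its covariance is comparable to
\[
\big(s_1\wedge\vartheta(\rho)+(s_2-s_1)+(t-s_2)\wedge\vartheta(\rho)\big)\mathrm{Id}\simeq(t\wedge\vartheta(\rho))\,\mathrm{Id}.
\]
This proves \eqref{mehler} in Case 1.

{\bf Case 2: $t_*$ is large.} Put $\varrho(r):=\int_0^r\sqrt{2s^\alpha}\,ds$ and $\mathsf t(r):=\int_1^{r\vee1}(2s^\alpha)^{-1/2}ds$. If $t_*>2$, then \eqref{orbit} forces $\rho=1$. On the arms we then have $|\dot r|=\sqrt{2r^\alpha}+O(r^{-\alpha/2})$. The action on $[s_1,s_2]$ is bounded, by comparison with a path that rests at the origin. Since $r^{-3\alpha/2}$ is integrable at infinity,
\begin{equation}\label{large}
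t-t_*=\mathsf t(|x|)+\mathsf t(|y|)+O(1),\qquad\cS=\varrho(|x|)+\varrho(|y|)+O(1).
\end{equation}
By \eqref{gs}, $\varphi_1(x)\simeq(1+|x|)^{-(d-1)/2-\alpha/4}e^{-\varrho(|x|)+\lambda_1\mathsf t(|x|)}$. So for $t_*>2$ the right side of \eqref{mehler} is $\simeq e^{-\lambda_1t}\varphi_1(x)\varphi_1(y)$.

If $y=x$, uniqueness gives $\dot\gamma_{t/2}=0$, so $\dot r^2=2(r^\alpha-m^\alpha)$. For $r\ge1$ we have $r^\alpha-m^\alpha\ge\max\{r-m,(r-m)^\alpha\}$. Hence $t-t_*\le2\mathsf t(|x|)+C$. Take $t_x:=2\mathsf t(|x|)+C+3$. For the triple $(t_x,x,x)$ we then have $t_*>2$, and $t_*\lesssim1$ by \eqref{large}. So Case 1 gives $e^{\lambda_1t_x}p(t_x,x,x)\lesssim\varphi_1(x)^2$.

Finally, apply \eqref{gap} with $s=t_x$ and $s'=t_y$. By \eqref{large}, $t-(t_x+t_y)/2=t_*+O(1)$. Thus $p(t,x,y)\simeq e^{-\lambda_1t}\varphi_1(x)\varphi_1(y)$ as soon as $t_*$ exceeds some constant $T_0$.
\end{proof}

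\begin{proof}[Proof of Proposition $\ref{prop}$]
Fix $n\ge2$ with $g(sr)\lesssim s^ng(r)$ for $s\ge1$, and a point $z_0$ with $V(z_0)\le\lambda_1$. We call $\int(\frac12|\dot\gamma|^2+(V(\gamma)-\lambda_1)_+)$ the \emph{excess} of a path. Its minimum is $\widetilde S-\lambda_1t$, and resting at $z_0$ adds no excess.

\emph{Step 1: reduction.} If $t\le R^{-n}$, then $\widetilde S=|x-y|^2/2t+O(1)$, and $p\simeq t^{-d/2}e^{-|x-y|^2/2t}$ by Jensen's inequality.

Let $t_R:=C_1R^{n+2}$ with $C_1$ large. Jensen's inequality also gives $\varphi_1(x)\gtrsim\int_{B(0,1)}p(1,x,z)\,dz\ge e^{-CR^{n+2}}$, and the same for $y$. So $e^{\lambda_1t}p(t,x,y)\simeq\varphi_1(x)\varphi_1(y)$ for $t\ge t_R$, by \eqref{gap}. For such $t$ a minimizer has excess $\lesssim R^{n+2}$. It therefore spends time $\lesssim R^{n+2}$ outside the compact set $\{V\le\lambda_1+1\}$. Replace its part between the first and last visits to this set by a path that rests at $z_0$ for a suitable time. This shows that $\widetilde S-\lambda_1t$ varies by $O(1)$ on $[t_R,\infty)$. So we may assume $R^{-n}\le t\le t_R$.

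\emph{Step 2: upper bound.} We use Davies' method of exponential weights \cite{Da} with the action as weight, as in \cite{LY}. Let $\Theta(s,z):=\widetilde S(s,x,z)\wedge\widetilde S(t,x,y)$. For $s$ in a compact subset of $(0,\infty)$ this function is Lipschitz, and it is constant for large $|z|$. It satisfies
\[
\Theta(s',z')-\Theta(s,z)\le\widetilde S(s'-s,z,z'),\qquad\text{hence}\qquad\partial_s\Theta+\tfrac12|\nabla\Theta|^2\le V\vee\lambda_1\ \text{ a.e.}
\]
Let $T_s$ and $\widetilde T_s$ be the semigroups with potentials $V$ and $V\vee\lambda_1$. Differentiating the weighted $L^2$ norm of a solution gives $\|e^{\Theta(s')}\widetilde T_{s'-s}e^{-\Theta(s)}\|_{2\to2}\le1$.

The function $W:=(\lambda_1-V)_+$ has compact support, and $\|e^{\Theta(s')}WT_{s'-s}We^{-\Theta(s)}\|_{2\to2}\lesssim1$. For $s'-s\le1$ this holds because the kernel of $T_{s'-s}$ is at most $e^{\lambda_1}$ times that of $\widetilde T_{s'-s}$. For $s'-s>1$ it holds because $\|T_{s'-s}\|=e^{-\lambda_1(s'-s)}$, while $\widetilde S(s'-s,\cdot,\cdot)\le\lambda_1(s'-s)+C$ on the support of $W$. Duhamel's formula, used twice, reads $T=\widetilde T+\widetilde T*W\widetilde T+\widetilde T*WTW*\widetilde T$, where $*$ is convolution in time. Therefore
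\[
\|e^{\Theta(t-s)}T_{t-2s}e^{-\Theta(s)}\|_{2\to2}\lesssim(1+t)^2 .
\]
Take $s=R^{-n_1}$, with $n_1$ so large that $s\le R^{-n}/3$ and $\widetilde S(t,x,y)\le1/(4s)$. We have $\Theta(s,z)\le|z-x|^2/2s+C$ for $|z-x|\le1$, and $\Theta(s,z)\le|z-x|^2/4s$ otherwise. The same bounds, with $y$ in place of $x$, hold for $\widetilde S(t,x,y)-\Theta(t-s,z)$. Since $p$ is dominated by the Gaussian kernel,
\[
\|e^{\Theta(s)}p(s,x,\cdot)\|_2\lesssim s^{-d/2},\qquad\|e^{-\Theta(t-s)}p(s,\cdot,y)\|_2\lesssim s^{-d/2}e^{-\widetilde S(t,x,y)}.
\]
The semigroup property now gives the upper bound.

\emph{Step 3: a lower bound along a path.} Call a path $\gamma$ on $[0,t']$ \emph{regular} if there are times $0=s_0<\dots<s_J=t'$ with $J\lesssim\log R$, and radii $\rho_j\ge1$, such that
\[
1+|\gamma|\simeq\rho_j\ \text{ on }[s_{j-1},s_j],\qquad s_j-s_{j-1}\lesssim\vartheta_j:=\rho_j/\sqrt{g(\rho_j)}.
\]
Then $\vartheta_{j+1}\simeq\vartheta_j$. We claim that a regular path satisfies
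\begin{equation}\label{tube}
p(t',\gamma_0,\gamma_{t'})\gtrsim R^{-C}t'^{-d/2}\exp\Big(-\int_0^{t'}\big(\tfrac12|\dot\gamma|^2+V(\gamma)\big)\Big).
\end{equation}
Weight the law of a Brownian bridge $b$ by $Z^{-1}\exp(-\sum_j|b_{s_j}|^2/2\vartheta_j)$, where $Z$ normalizes, and call the result $\mu$. Successive Gaussian integrations give $Z=(k(t')/t')^{-d/2}$. Here $k$ is piecewise linear, $k(0)=0$, $k'(0)=1$, and $k'$ jumps by $k(s_j)/\vartheta_j$ at $s_j$. At each step $k'+k/\vartheta_j$ grows by a bounded factor, so $Z\ge R^{-C}$.

On $[s_{j-1},s_j]$, the variable $b_s$ is an isotropic centred Gaussian under $\mu$, with variance $\lesssim\vartheta_j\le\rho_j^2$. For large $|z|$, the bound on $\Delta V$ and (H) show that the mean of $V$ over $\partial B(z,l)$ is at most
\[
V(z)+Cg(|z|)\big((l/|z|)^2+(l/|z|)^n\big).
\]
Hence $\Ee_\mu V(\gamma_s+b_s)\le V(\gamma_s)+C/\vartheta_j$. This is also true, trivially, when $|\gamma_s|$ is bounded. Now apply the Cameron--Martin formula for the shift $\gamma$, bound the law of the bridge below by $Z\mu$, and use Jensen's inequality. The stochastic integral has $\mu$-mean zero, and \eqref{tube} follows.

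\emph{Step 4: lower bound.} Let $\gamma$ minimize $\widetilde S(t,x,y)$. Choose $k_0\ge1$ with $V\ge2\lambda_1$ on $\{|z|\ge2^{k_0}\}$. For $k\ge k_0$, let $I_k$ be the smallest interval containing $\{s:|\gamma_s|\le2^k\}$. These intervals are nested, and $I_k=[0,t]$ once $2^k\ge R$.

Put $l_k:=2^k/\sqrt{g(2^k)}$. On $I_k$, compare $\gamma$ with a straight segment if $|I_k|\le2l_k$. Otherwise compare it with a path that goes to $z_0$ in time $l_k$, rests there, and leaves in time $l_k$. So the excess of $\gamma$ on $I_k$ is
\[
\lesssim4^k/|I_k|+2^k\sqrt{g(2^k)}.
\]
For $k>k_0$ we have $V-\lambda_1\gtrsim g(2^k)$ along $\gamma$ on $I_k\setminus I_{k-1}$. It follows that $|I_k\setminus I_{k-1}|\lesssim l_k$. Reaching the radius $(1+\Lambda)2^k$ during $I_k$ would require excess $\gtrsim\Lambda^24^k/|I_k|+\Lambda2^k\sqrt{g(2^k)}$. So $|\gamma|\lesssim2^k$ on $I_k$.

If $|I_{k_0}|\le3$, then $\gamma$ is regular, and \eqref{tube} gives the lower bound. Otherwise let $I_{k_0}=[s,s']$. Extend each of $\gamma|_{[0,s]}$ and $\gamma|_{[s',t]}$ by a segment of unit duration, joining it to an arbitrary point $z$, respectively $z'$, of $B(0,1)$. Both extended paths are regular. By \eqref{local}, $p(s'-s-2,z,z')\gtrsim e^{-\lambda_1(s'-s)}$. The semigroup property and \eqref{tube} complete the proof.
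\end{proof}

\begin{thebibliography}{99}
\bibitem{A} D.G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967), 890--896.
\bibitem{B} M. Baraniewicz, Ground state decay for Schr\"odinger operators with confining potentials, arXiv:2407.09267.
\bibitem{BK} M. Baraniewicz and K. Kaleta, Integral kernels of Schr\"odinger semigroups with nonnegative locally bounded potentials, arXiv:2302.13886.
\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} \textbf{26} (1998), 1641--1659.
\bibitem{CS} R. Carmona and B. Simon, Pointwise bounds on eigenfunctions and wave packets in $N$-body quantum systems V, \emph{Comm. Math. Phys.} \textbf{80} (1981), 59--98.
\bibitem{CW} X. Chen and J. Wang, Two-sided heat kernel estimates for Schr\"odinger operators with unbounded potentials, arXiv:2301.06744.
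\bibitem{Da} E.B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DM} E.B. Davies and N. Mandouvalos, Heat kernel bounds on hyperbolic space and Kleinian groups, \emph{Proc. London Math. Soc.} \textbf{57} (1988), 182--208.
\bibitem{DS} E.B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} \textbf{59} (1984), 335--395.
\bibitem{Ke} J.T. Kent, Eigenvalue expansions for diffusion hitting times, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{52} (1980), 309--319.
\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, arXiv:1006.3028.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.
\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} \textbf{30} (2007), 307--358.
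\bibitem{MS} J. Ma{\l}ecki and G. Serafin, Dirichlet heat kernel for the Laplacian in a ball, \emph{Potential Anal.} \textbf{52} (2020), 545--563.
\bibitem{NSS} A. Nowak, P. Sj\"ogren and T.Z. Szarek, Sharp estimates of the spherical heat kernel, \emph{J. Math. Pures Appl.} \textbf{129} (2019), 23--33; arXiv:1802.09385.
\bibitem{PY} J. Pitman and M. Yor, Decomposition at the maximum for excursions and bridges of one-dimensional diffusions, in \emph{It\^o's Stochastic Calculus and Probability Theory}, Springer, 1996, 293--310.
\bibitem{S} A. Sikora, On-diagonal estimates on Schr\"odinger semigroup kernels and reduced heat kernels, \emph{Comm. Math. Phys.} \textbf{188} (1997), 233--249.
\bibitem{U} A.S. \"Ust\"unel, Variational calculation of Laplace transforms via entropy on Wiener space and applications, \emph{J. Funct. Anal.} \textbf{267} (2014), 3058--3083.
\bibitem{W} D. Williams, Path decomposition and continuity of local time for one-dimensional diffusions I, \emph{Proc. London Math. Soc.} \textbf{28} (1974), 738--768.
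\bibitem{Y} M. Yamazato, Hitting time distributions of single points for 1-dimensional generalized diffusion processes, \emph{Nagoya Math. J.} \textbf{119} (1990), 143--172.
\end{thebibliography}

\end{document}
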